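\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof that the switch chain for regular directed graphs
is rapidly mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greenhill proved that the switch chain on $d$-regular digraphs with $n$
vertices mixes in polynomial time for every $d$, by bounding its relaxation
time by $50d^{25}n^9$. We give a short, self-contained proof of the stronger
bound $500d^4n^3$. The proof uses paths along which two out-degrees may be
wrong by one. An injective repair map turns each step of such a path into a
change of at most three arcs, which can be carried out by at most four
switches.
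\end{abstract}

\section{Introduction}\label{s:intro}

Random directed graphs with prescribed degrees are a standard null model for
networks, and they are often generated by running a Markov chain. This paper
concerns the time which the simplest such chain needs in the regular case.

A \emph{digraph} on $[n]=\{1,\ldots,n\}$ is identified with its set of arcs.
We write $ij$ for the arc with \emph{tail} $i$ and \emph{head} $j$. Loops and
repeated arcs are forbidden. Let $\Omega=\Omega_{n,d}$ be the set of digraphs
on $[n]$ in which every in-degree and every out-degree equals $d$. The
\emph{switch chain} on $\Omega$ picks two arcs at random and exchanges their
heads, provided that the result is again a digraph.

For some irregular degree sequences this chain is reducible, because a directed
3-cycle cannot be reversed~\cite{RJB,lamar}. For regular digraphs,
Greenhill~\cite[Theorem~1.1]{G11} proved that the mixing time satisfies
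\begin{equation}\label{old}
 \tau(\varepsilon)\leq 50\,d^{25}n^9
 \left(dn\log(dn)+\log(\varepsilon^{-1})\right)
\end{equation}
whenever $n\geq4$ and $1\leq d\leq n-1$. We prove the following result, which
implies (\ref{old}) throughout that range.

\begin{theorem}\label{main}
Let $n\geq4$ and $1\leq d\leq n-1$. The switch chain on $\Omega_{n,d}$, as
specified in Figure~\ref{f:chain}, is ergodic with uniform stationary
distribution, and for $0<\varepsilon<1$ its mixing time satisfies
\[
 \tau(\varepsilon)\leq 500\,d^4n^3
 \left(dn\log n+\log(\varepsilon^{-1})\right).
\]
\end{theorem}

The proof in~\cite{G11} extends the multicommodity flow of Cooper, Dyer and
Greenhill~\cite{CDG}. Its paths stay inside $\Omega$, so alternating circuits
must be cut into pieces of several kinds, and the encodings have entries $-1$
and $2$ whose possible patterns must be catalogued and removed. We let the
paths leave $\Omega$ slightly. All circuits are then treated alike, and every
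encoding is an ordinary digraph. The ban on loops matters in only two places:
the repair map, and a local problem involving three arcs.

Several ingredients come from earlier work. Passing through nearly correct
configurations, with the complementary configuration as the encoding, is the
method of Jerrum and Sinclair~\cite{JS89,JS90}. The closest precedent for our
strategy is due to Amanatidis and Kleer~\cite{AK}, who transferred a flow for
the Jerrum--Sinclair chain to the switch chain by repairing each state. Their
results cover undirected and bipartite graphs, but not digraphs. Random
pairings are taken from~\cite{CDG,G11}, and the switches which reverse a
3-cycle are those of LaMar~\cite{lamar}, also used in~\cite{G11}. Viewing the
alternating cycles of two random matchings as independent bits is a known
device; see Liu and Meng~\cite{LM} for a recent use. What keeps the present
argument short is that the repair is injective (Lemma~\ref{repair}), that
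pairings can be counted without cases by toggling two arcs
(Lemma~\ref{global}), and that any fourth vertex can be used to reverse a
3-cycle (Section~\ref{s:triangle}).

Section~\ref{s:markov} defines the chain and reduces Theorem~\ref{main} to a
bound on the second eigenvalue. The paths are built in Section~\ref{s:paths}
and analysed in Section~\ref{s:analysis}. Section~\ref{s:example} contains a
small example.

We close with some related work, none of which is needed below. Greenhill and
Sfragara~\cite{GS} applied the flow of~\cite{G11} to sparse irregular digraphs.
For chains which may also reverse a 3-cycle in one move, rapid mixing was
proved for half-regular degree sequences by Erd\H{o}s, Kiss, Mikl\'os and
Soukup~\cite{EKMS}, and for P-stable families by Erd\H{o}s et
al.~\cite{unified}. Both proofs use elaborate flows. Recently, spectral
arguments have established rapid mixing for all bipartite degree
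sequences~\cite{FQW} and all undirected degree sequences~\cite{OAI}. Those
theorems do not cover digraphs, whose adjacency matrices have a forbidden
diagonal; see~\cite[Section~2.3.1]{NWZ}.

\subsection{Markov chain definitions and an inequality on the cube}

Let $P$ be a symmetric transition matrix on a set of $N\geq2$ states, and let
$\pi$ be the uniform distribution. The \emph{mixing time} $\tau(\varepsilon)$
is the least $T$ such that $d_{\mathrm{TV}}(P^t(x,\cdot),\pi)\leq\varepsilon$
for all states $x$ and all $t\geq T$. Denote the eigenvalues of $P$ by
$1=\lambda_0\geq\lambda_1\geq\cdots\geq\lambda_{N-1}$, and put
$\lambda_*=\max\{\lambda_1,|\lambda_{N-1}|\}$.

We use two standard facts (see~\cite{DS}). The first is
\begin{equation}\label{rayleigh}
 1-\lambda_1=\min_f\,
 \frac{\sum_{x,y}P(x,y)\,(f(x)-f(y))^2}{2N\Var f},
\end{equation}
where $f$ ranges over nonconstant real functions and the variance is taken
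under $\pi$. The second is
$d_{\mathrm{TV}}(P^t(x,\cdot),\pi)\leq\frac12\sqrt N\,\lambda_*^t$.
Consequently, if $K\geq2$ and $1-\lambda_*\geq1/K$, then the chain is ergodic
and
\begin{equation}\label{mix}
 \tau(\varepsilon)\leq K\left(\log N+\log(\varepsilon^{-1})\right).
\end{equation}
(The factor $\frac12$ absorbs the rounding to an integer.) We also need an
inequality of Enflo~\cite{enflo}.

\begin{lemma}\label{cube}
Let $\sigma$ be uniform on $\{-1,1\}^m$, and let $\sigma^i$ be $\sigma$ with
its $i$th sign changed. Every real function $g$ satisfies
\[
 \E\,(g(\sigma)-g(-\sigma))^2\leq\sum_{i=1}^m\E\,(g(\sigma)-g(\sigma^i))^2.
\]
\end{lemma}

\begin{proof}
Write $g(\sigma)=\sum_{I\subseteq[m]}c_I\prod_{i\in I}\sigma_i$. By
orthogonality, the left side is $4\sum_{|I|\text{ odd}}c_I^2$ and the right
side is $4\sum_I|I|\,c_I^2$.
\end{proof}

\section{The switch chain}\label{s:markov}

Fix $n\geq4$ and $1\leq d\leq n-1$, and let $N=|\Omega|$. We may assume that
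$N\geq2$. One transition of the chain is shown in Figure~\ref{f:chain}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.85\textwidth}
Let $X\in\Omega$ be the current state.
\begin{enumerate}
\item Pick an unordered pair $\{ia,jb\}$ of distinct arcs of $X$ uniformly at
random.
\item If $i,a,j,b$ are distinct and $ib,ja\notin X$, replace $ia,jb$ by
$ib,ja$. Otherwise stay at $X$.
\end{enumerate}
\end{minipage}}
\caption{A transition of the switch chain}
\label{f:chain}
\end{figure}

This replacement is a \emph{switch}, written $[ia,jb]$. It is legal exactly
when $ib$ and $ja$ are absent and are not loops, since this forces the four
vertices to be distinct. For $X\neq X'$ we have $P(X,X')=1/\binom{dn}2$ if $X$
and $X'$ differ by a switch, and $P(X,X')=0$ otherwise. In particular $P$ is
symmetric.

The smallest eigenvalue is easily handled, as in~\cite{G11}.

\begin{lemma}\label{smallest}
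We have $1+\lambda_{N-1}\geq4/(dn)^2$.
\end{lemma}

\begin{proof}
Every state contains two arcs of the form $ij,jk$, and this pair is always
rejected. So with $\delta=1/\binom{dn}2$, the matrix $P-\delta I$ is
nonnegative with row sums $1-\delta$. Hence
$\lambda_{N-1}-\delta\geq-(1-\delta)$.
\end{proof}

\begin{proposition}\label{gap}
We have $1-\lambda_1\geq1/(500\,d^4n^3)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{smallest} and Proposition~\ref{gap}, we may take $K=500d^4n^3$ in
(\ref{mix}). Listing the out-neighbours of each vertex shows that
$N\leq n^{dn}$.
\end{proof}

The proof of Proposition~\ref{gap} consists of three comparisons.
\begin{itemize}
\item The variance of a function is bounded using paths of nearly regular
digraphs, each of which is repaired to an element of $\Omega$
(Lemma~\ref{global}).
\item Consecutive repaired digraphs differ in at most three arcs, and each such
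pair arises in few ways (Lemma~\ref{steps}).
\item A change of three arcs is simulated by switches (Lemma~\ref{local}).
\end{itemize}

\section{Defining the paths}\label{s:paths}

\subsection{Repairing a nearly regular digraph}

For distinct $u,v\in[n]$, let $\Omega_{u,v}$ be the set of digraphs in which
$u$ has out-degree $d+1$, $v$ has out-degree $d-1$, and all other out-degrees
and all in-degrees equal $d$. Put $\Omega_{u,u}=\Omega$. For distinct $u,v$, a
\emph{shift from $u$ to $v$} replaces an arc $uc$ by the arc $vc$, which must
be absent and not a loop.

\begin{lemma}\label{repair}
For $u\neq v$ there is an injection $\rho:\Omega_{u,v}\to\Omega$ such that each
$\rho(Z)$ is obtained from $Z$ by a shift from $u$ to $v$.
\end{lemma}

\begin{proof}
Form a bipartite graph by joining each $Z\in\Omega_{u,v}$ to every
$X\in\Omega$ obtained from it by such a shift. Among the vertices outside
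$\{u,v\}$, suppose that $r$ are out-neighbours in $Z$ of $u$ but not $v$, and
$s$ are out-neighbours of $v$ but not $u$. Outside $\{u,v\}$, the vertex $u$
has at least $d$ out-neighbours and $v$ has at most $d-1$, so $r\geq s+1$.

Now $Z$ has degree $r\geq1$ in the bipartite graph, and each of its neighbours
has degree $s+1\leq r$. If every $Z$ divides one unit equally among its
neighbours, then every $X$ receives at most one unit. This verifies Hall's
condition, so some matching covers $\Omega_{u,v}$.
\end{proof}

Fix these injections, and let $\rho$ be the identity on $\Omega$. The sets
$\Omega_{u,v}$ with $u\neq v$ are disjoint from each other and from $\Omega$,
so this defines a single map $\rho$. For all $u,v$ it is injective on
$\Omega_{u,v}$, and therefore $|\Omega_{u,v}|\leq N$.

A \emph{step} of \emph{type} $(u,v,w)$, where $v\neq w$, is a pair $(Z,Z')$
such that $Z\in\Omega_{u,v}$ and $Z'$ is obtained from $Z$ by a shift from $w$
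to $v$. Then $Z'\in\Omega_{u,w}$. A step determines its type: the shift gives
$v$ and $w$, and the out-degrees of $Z$ then give $u$.

\subsection{Decomposition into circuits}\label{s:circuits}

Let $X,Y\in\Omega$ and $H=X\triangle Y$. A \emph{pairing} $\psi$ for $(X,Y)$
consists of two partitions of $H$. One is into \emph{head pairs}, whose two
arcs share a head, and the other is into \emph{tail pairs}, whose two arcs
share a tail. Every pair must contain exactly one arc of $X$. Since $X$ and $Y$
have the same degrees, the number of pairings is
\[
 p(H)=\prod_{v\in[n]}\bigl(d_H^-(v)/2\bigr)!\,\bigl(d_H^+(v)/2\bigr)!\,,
\]
where $d_H^-$ and $d_H^+$ denote in-degree and out-degree in $H$.

Following head pairs and tail pairs alternately splits $H$ into cyclic
sequences of arcs, called \emph{circuits}. These depend only on $\psi$, and
their arcs belong alternately to $X$ and $Y$. A circuit may visit a vertex many
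times.

Given a circuit $C$ and a starting arc $\alpha_1\in C\cap Y$, list $C$ as
$\alpha_1,\beta_1,\ldots,\alpha_\ell,\beta_\ell$, where $\{\alpha_t,\beta_t\}$
is a head pair and $\{\beta_t,\alpha_{t+1}\}$ is a tail pair (with
$\alpha_{\ell+1}=\alpha_1$). Define
\begin{equation}\label{unwind}
 Z_t=X\triangle\{\alpha_1,\beta_1,\ldots,\alpha_t,\beta_t\}
 \qquad(0\leq t\leq\ell).
\end{equation}
Passing from $Z_{t-1}$ to $Z_t$ replaces $\beta_t$ by $\alpha_t$, which is a
shift. If $u$ is the tail of $\alpha_1$ and $w$ is the tail of $\beta_t$, then
$Z_t\in\Omega_{u,w}$ by induction. Thus $Z_0,\ldots,Z_\ell$ is a path of steps
from $X$ to $X\triangle C\in\Omega$.

\subsection{Changing at most three arcs}\label{s:three}

Suppose that $X,X'\in\Omega$ and $1\leq|X\setminus X'|\leq3$. The sets
$X\setminus X'$ and $X'\setminus X$ have the same multiset of tails and the
same multiset of heads. No tail occurs twice in $X\setminus X'$, for it would
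then be joined in $X\triangle X'$ to four different heads, and there are at
most three. Likewise no head occurs twice. So $X'\setminus X$ arises from
$X\setminus X'$ by permuting the heads without fixed points. Either
$|X\setminus X'|=2$ and the digraphs differ by a switch, or we can write
\[
 X\setminus X'=\{ia,jb,kc\},\qquad X'\setminus X=\{ib,jc,ka\}.
\]
In the latter case, call $(X,X')$ a \emph{triangle} if $ic$, $ja$ and $kb$ are
all loops, and a \emph{hexagon} otherwise.

For a hexagon, rotate the labels so that $i\neq c$. The two switches
\begin{equation}\label{hexagon}
 [ia,kc],\qquad[ic,jb]
\end{equation}
lead from $X$ to $X'$. They are performed in this order if $ic\notin X$, and in
the opposite order if $ic\in X$.

\subsection{Processing a triangle}\label{s:triangle}

For a triangle we have $X\setminus X'=\{ij,jk,ki\}$ and
$X'\setminus X=\{ji,kj,ik\}$. Let $T=\{i,j,k\}$ and choose any vertex
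$x\notin T$.

First suppose that $x$ has at most one out-neighbour in $T$ in the digraph $X$.
Rotate the labels so that $xi,xj\notin X$. If $xk\in X$, put $y=k$. Otherwise
$x$ has $d$ out-neighbours outside $T$ while $i$ has only $d-1$, and we choose
$y\notin T$ with $xy\in X$ and $iy\notin X$. Now perform
\begin{equation}\label{triangle}
 [ij,xy],\qquad[xj,ki],\qquad[xi,jk],\qquad[xk,iy],
\end{equation}
omitting the last switch if $y=k$. These switches insert, in turn, the arcs
$iy,xj$; then $xi,kj$; then $xk,ji$; and finally $xy,ik$. Each of these is
absent when it is inserted and is not a loop, and the final digraph is $X'$.

If instead $x$ has at least two out-neighbours in $T$, apply this construction
to the complements of $X$ and $X'$ in the complete loopless digraph. They are
regular and form a triangle on $T$, and complementation takes switches to
switches.

For each hexagon and each triangle, fix one path of switches constructed as
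above.

\section{Analysing the paths}\label{s:analysis}

Fix $f:\Omega\to\mathbb R$ and write $D(X,X')=(f(X)-f(X'))^2$. Define
\[
 R=\sum_{\text{steps }(Z,Z')}D(\rho(Z),\rho(Z')),\qquad
 S_r=\sum_{\substack{(X,X')\in\Omega^2\\|X\setminus X'|=r}}D(X,X')
 \quad(r=2,3).
\]
By Section~\ref{s:three}, $S_2$ is a sum over the switches of the chain, and
$S_3$ is a sum over hexagons and triangles.

\begin{lemma}\label{global}
We have $2N\Var f\leq(d+1)R$.
\end{lemma}

\begin{proof}
Choose $X,Y\in\Omega$ independently and uniformly, and then choose a uniform
pairing $\psi$ for $(X,Y)$. Each triple $(X,Y,\psi)$ has probability
$1/(N^2p(H))$, where $H=X\triangle Y$.

Condition on $X\cap Y$, $H$ and $\psi$. Each circuit splits into two sets of
alternate arcs, one of which goes to $X$ and the other to $Y$. All such
assignments give the correct degrees, and they are equally likely. So $X$ is a
uniform point of a cube with one coordinate for each circuit, and $Y$ is the
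opposite point. Lemma~\ref{cube} gives
\[
 2\Var f=\E\,D(X,Y)\leq\E\sum_CD(X,X\triangle C).
\]
If $C$ has $2\ell$ arcs then, by Cauchy--Schwarz along the path (\ref{unwind}),
\[
 D(X,X\triangle C)\leq\ell\sum_{t=1}^{\ell}D(\rho(Z_{t-1}),\rho(Z_t)).
\]
Averaging over the $\ell$ possible starting arcs cancels the factor $\ell$.
Hence
\begin{equation}\label{tuples}
 2\Var f\leq\sum_{(X,Y,\psi,\alpha_1,t)}
 \frac{D(\rho(Z_{t-1}),\rho(Z_t))}{N^2p(H)},
\end{equation}
where $\alpha_1$ ranges over $Y\setminus X$, and $t$ over the steps of the path
which it starts.

Fix a step $(Z,Z')$, of type $(u,v,w)$ say, and consider the tuples with
$(Z_{t-1},Z_t)=(Z,Z')$. The step determines $\beta_t$. We recover the tuple
from three further pieces of data.
\begin{enumerate}
\item[(i)] \emph{The arc $\alpha_1$.} It lies in $Z'$ and has tail $u$, so
there are at most $d+1$ choices.
\item[(ii)] \emph{The digraph $W=Z'\triangle H$.} As adjacency matrices,
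$W=X+Y-Z'$. Thus $W\in\Omega_{w,u}$, and there are at most $N$ choices. We now
know $H=Z'\triangle W$.
\item[(iii)] \emph{The pairing $\psi$.} Since $Z'$ arises from $X$ by toggling
whole head pairs, every head pair has exactly one arc in $Z'$. Similarly,
\[
 Z'\triangle\{\alpha_1,\beta_t\}
 =X\triangle\{\beta_1,\alpha_2,\ldots,\beta_{t-1},\alpha_t\}
\]
arises from $X$ by toggling whole tail pairs, so every tail pair has exactly
one arc in this known set. At each vertex, then, the head pairs form a
bijection between two known halves of the incoming arcs of $H$, and the tail
pairs do the same for the outgoing arcs. There are at most $p(H)$ choices.
\end{enumerate}
Following $\psi$ from $\alpha_1$ to $\beta_t$ now reveals $t$ and the arcs
toggled in (\ref{unwind}), and so determines $X$ and $Y=X\triangle H$. The
factor $p(H)$ from (iii) cancels the one in (\ref{tuples}). Therefore the step
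$(Z,Z')$ has total coefficient at most $(d+1)N/N^2$ in (\ref{tuples}), as
required.
\end{proof}

\begin{lemma}\label{steps}
We have $R\leq6nS_2+6S_3$.
\end{lemma}

\begin{proof}
Let $(Z,Z')$ be a step of type $(u,v,w)$ such that $X=\rho(Z)$ and
$X'=\rho(Z')$ are distinct. Then $X'$ is obtained from $X$ by at most three
shifts among $u,v,w$. So $r=|X\setminus X'|$ is 2 or 3, and the $r$ distinct
tails of $X\setminus X'$ all appear in $(u,v,w)$. Given $(X,X')$, this leaves
at most $6n$ types if $r=2$, and at most $6$ if $r=3$. Since $\rho$ is
injective on $\Omega_{u,v}$ and on $\Omega_{u,w}$, the type and $(X,X')$
determine the step.
\end{proof}

\begin{lemma}\label{local}
We have $S_3\leq80\,dn\,S_2$.
\end{lemma}

\begin{proof}
Fix an ordered pair $(U,U')$ of digraphs which differ by a switch. We count the
hexagons and triangles whose paths use this transition. Such a path is
determined by $U$ once we know its form, the position of the transition in it,
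and all the vertex labels.

For a hexagon there are two orders in (\ref{hexagon}), two positions, and two
ways to match the arcs of $U\setminus U'$ with those named in the switch. This
fixes all labels except one tail and one head. The tail has at most $n$ values.
The head then has at most $d$ values, as it is an out-neighbour in $U$ of a
known vertex. Indeed, for the switch $[ia,kc]$ we have $jb\in U$ if it comes
first and $ib\in U$ if it comes second; for $[ic,jb]$ the corresponding arcs
are $ia$ and $ka$. So at most $8dn$ hexagons use $(U,U')$.

For a triangle, the path is complemented or not, there are four positions in
(\ref{triangle}), and there are again two ways to match the arcs. This fixes
four of the five labels $i,j,k,x,y$. So at most $16n$ triangles use $(U,U')$.

These paths have length at most 2 and 4, respectively. Applying
Cauchy--Schwarz along each of them gives
$S_3\leq(2\cdot8dn+4\cdot16n)S_2\leq80\,dn\,S_2$.
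\end{proof}

\begin{proof}[Proof of Proposition~\ref{gap}]
The three lemmas give
\[
 2N\Var f\leq(d+1)(6n+480dn)\,S_2\leq972\,d^2n\,S_2.
\]
The numerator in (\ref{rayleigh}) equals $S_2/\binom{dn}2\geq2S_2/(dn)^2$.
Hence $1-\lambda_1\geq1/(486\,d^4n^3)$.
\end{proof}

\section{An illustrative example}\label{s:example}

Take $n=5$ and $d=1$, with
\[
 X=\{12,23,31,45,54\},\qquad Y=\{13,21,32,45,54\}.
\]
There is one pairing, and it has one circuit. Starting from $\alpha_1=13$, this
circuit reads $13,23,21,31,32,12$. The path (\ref{unwind}) passes through
\[
 Z_1=\{12,13,31,45,54\}\in\Omega_{1,2},\qquad
 Z_2=\{12,13,21,45,54\}\in\Omega_{1,3}.
\]
Because loops are forbidden, both repairs are forced: $\rho(Z_1)=X$ and
$\rho(Z_2)=Y$. So the step $(Z_1,Z_2)$ is repaired to a triangle. With
$(i,j,k,x,y)=(1,2,3,4,5)$, the switches (\ref{triangle}) are $[12,45]$,
$[42,31]$, $[41,23]$ and $[43,15]$, and they lead from $X$ to $Y$.

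We end with a comment on the hypotheses. The proof uses the equality of the
out-degrees, but it needs only that the in-degrees are prescribed. Thus
Theorem~\ref{main} holds, with the same bound, on any nonempty set consisting
of all digraphs on $[n]$ with every out-degree equal to $d$ and a given
in-degree sequence.

\end{document}
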